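# Sharp bounds on phantom crossings and ΛCDM passages of interacting Tsallis holographic dark energy in $f(R,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study Tsallis holographic dark energy (THDE) with the Hubble cutoff, coupled to pressureless dark matter, in curvature–torsion $f(R,T)$ gravity. An earlier analysis solved the model $f=\mu R+\nu T$ for one Tsallis exponent and reported no phantom crossing. We treat every exponent and every coupling. We prove that a solution with a matter era crosses the phantom divide at most five times, and at most three times in the subfamily studied earlier. The deceleration parameter changes sign at most three times. In that subfamily, for Tsallis exponents between 1 and 2, the statefinder trajectory of such a solution passes through the ΛCDM point at most three times. All four bounds are attained. For $f=R+\gamma R^2+\lambda T$ no finite bound exists, and we obtain the exact threshold for infinitely many crossings without prescribing the scale factor.

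## I. Introduction

The cause of the accelerated expansion [1] is unknown, and the DESI measurements [2] have made the phantom divide $w=-1$ an important test of dark energy models. Holographic models tie the dark energy density to an infrared cutoff [3]. With the Tsallis–Cirto entropy [4] one obtains THDE [5], a member of the Nojiri–Odintsov family [6]. Another approach modifies gravity. In Myrzakulov's $f(R,T)$ theory [7,8] the Lagrangian depends on both curvature and torsion.

Sultana, Ranjit, Chattopadhyay and Güdekli [9] combined the two approaches. They solved the linear model by radicals for Tsallis exponent $\xi=1/2$ and equal geometric exponents, and treated a quadratic model with a prescribed scale factor. From plots at selected parameters they concluded that both models begin to accelerate and pass twice through the ΛCDM point of the statefinder plane [10]. They also concluded that neither model moves from quintessence to phantom behaviour.

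In general relativity, phantom crossings of interacting THDE with the Hubble cutoff were exhibited in [11,12], and THDE in $f(R)$ gravity was studied in [13]. Some counting results have appeared recently. Ren et al. [14] note that one of their entropic models crosses the divide at most once. Akarsu and collaborators [15] bound the number of accelerating epochs under monotonicity or convexity assumptions on the sources. Those results do not cover the present model, where the sectors exchange energy, the geometric densities have either sign, and $H$ is known only implicitly.

We count the transitions without solving for $H$. Our technique is the repeated use of Rolle's theorem, an idea taken from the theory of fewnomials [16]. The table compares our results with [9]. The "reduced model", defined in Section III, contains the case treated there.

| Quantity | Plotted cases of [9] | Sharp bound proved here |
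|---|---|---|
| Phantom crossings, linear model with a matter era | not treated in general | 5 |
| Phantom crossings, reduced model | 0 | 3 |
| Sign changes of $q$, linear model | 1 | 3 |
| ΛCDM passages, reduced model | 2 | 3 (matter era, $1<\xi<2$) |
| Crossings and passages, quadratic model | 0 and 2 | no finite bound |

Sections II and III set up the model. Section IV treats the equation of state (EoS) and the deceleration parameter, and Section V the statefinder pair. Section VI deals with the quadratic model, and Section VII concludes. The Appendix constructs the solutions with the most phantom crossings.

## II. The $f(R,T)$ model

We use a flat FRW metric with $8\pi G=1$. A prime denotes $d/dx$, where $x=\ln a$. The curvature and torsion scalars are [7,9]

$$R=u+6(\dot H+2H^2),\qquad T=v-6H^2,\qquad u=\alpha a^n,\quad v=\beta a^m .$$

Consider the reduced action $\int dt\,Na^3(f/2-\rho)$ with lapse $N=1+\zeta$. To first order in $\zeta$, $R$ changes by $-(12\dot H+24H^2)\zeta-6H\dot\zeta$ and $T$ by $12H^2\zeta$. An integration by parts gives

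$$\tfrac12 f-3(\dot H+H^2)f_R+3H\dot f_R+6H^2f_T=\rho . \tag{1}$$

The pressure equation follows from (1) and total energy conservation. For $f=\mu R+\nu T$ we recover the equation used in [9],

$$3\kappa H^2+\tfrac12(\mu\alpha a^n+\nu\beta a^m)=\rho ,\qquad \kappa=\mu+\nu . \tag{2}$$

We assume $\kappa>0$.

## III. The interacting THDE model

With the Hubble cutoff the THDE density is $\rho_{DE}=BH^{4-2\xi}$, where $B\ne0$. The total density is $\rho=\rho_m+\rho_{DE}$. As in [9], the interaction is

$$\rho_{DE}'+3(1+w_{DE})\rho_{DE}=3\delta\rho_m,\qquad \rho_m=\rho_{m0}a^{-k},\qquad k=3(1+\delta), \tag{3}$$

with $\rho_{m0}>0$. We put

$$\ell=2-\xi,\quad \epsilon=\xi-1,\quad Y=3\kappa H^2,\quad b=B(3\kappa)^{-\ell},\quad \Omega=\frac{\rho_{DE}}{Y}=bY^{-\epsilon},\quad \Delta=1-\ell\Omega .$$

Equation (2) becomes

$$Y-bY^{\ell}=S,\qquad S=\rho_m+g_1a^n+g_2a^m , \tag{4}$$

where $g_1=-\mu\alpha/2$ and $g_2=-\nu\beta/2$ can be any real numbers. Differentiation gives $\Delta Y'=S'$.

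A **regular solution** is a continuous solution $Y>0$ of (4) on an interval of $x$ on which $\Delta\neq0$. It is analytic, by the implicit function theorem. If $\Delta$ reaches zero where $S'\ne0$, then $\dot H$ diverges.

Suppose that $\xi>1$, $B>0$, $\delta>-1$ and $n,m>-k$. Then $\Delta>0$ defines a half-line of values of $Y$, on which $Y-bY^\ell$ increases from an infimum $S_c$ to $+\infty$. Here $S_c$ is finite and negative for $\xi\le2$, and $S_c=-\infty$ for $\xi>2$. Hence there is a unique regular solution with $Y/\rho_m\to1$ as $a\to0$, and it continues as long as $S>S_c$. We call it the **matter solution**. The case $\xi=1/2$, $B=1$ of [9] has no such early era, because $3\kappa H^2-H^3\le4\kappa^3$ for $H>0$.

The **reduced model** is the subfamily $S=\rho_m+ga^n+C$, which covers both $m=n$ and $m=0$. The solution of [9] has $m=n$ and contains a further constant $C_1$. That constant enters only through $C_1+\rho_m-\frac12(\mu\alpha+\nu\beta)a^n$, so it plays the role of $C$.

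A **phantom crossing** is a sign change of $1+w_{DE}$. We count sign changes with two elementary tools. The first is that a nonzero sum of $j$ real exponentials has at most $j-1$ real zeros, counted with multiplicity. The second is the following lemma.

**Lemma.** *Let $F$ be analytic and have $K$ consecutive sign changes. Suppose that $F'=cF+V$ near each of them, with $c$ and $V$ analytic. Then $V$ takes strictly alternating signs at $K$ points arbitrarily close to these sign changes.*

*Proof.* At a sign change, $F$ has a zero of odd order $j$. Then $F'$ vanishes to the even order $j-1$, while $cF$ vanishes to order at least $j$. So $V$ has the sign of $F'$ in a punctured neighbourhood. This sign alternates from one sign change to the next. ∎

## IV. Interacting THDE in the $f(R,T)=\mu R+\nu T$ model

### A. The EoS parameter

Define the explicit function

$$E=3-\frac{ng_1a^n+mg_2a^m}{\rho_m},\qquad\text{so that}\qquad S'=-\rho_m(E+3\delta). \tag{5}$$

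Since $\rho_{DE}'=\ell\Omega S'/\Delta$, Eq. (3) gives

$$3(1+w_{DE})\rho_{DE}=\frac{\rho_m}{\Delta}\,\bigl(3\delta+\ell\,\Omega E\bigr). \tag{6}$$

**Theorem 1.** *Let $K$ be the number of phantom crossings of a regular solution, for any real $\xi,\delta,n,m,g_1,g_2$ and any $B\neq0$.*

*(a) In the reduced model, $K\le3$.*

*(b) If $(2k+n)(2k+m)\ge0$, then $K\le5$. This includes every matter solution. For all other parameters, $K\le6$.*

*(c) The bounds 3 and 5 are attained by matter solutions.*

*Proof.* Part (c) is proved in the Appendix.

If $\delta=0$, $\xi=1$ or $\xi=2$, the bracket in (6) is a nonvanishing function times a sum of at most three exponentials, so $K\le2$. We exclude these cases from now on.

*Step 1: elimination of $H$.* Put $d=3\delta/\ell$ and $F=E+d/\Omega$. By (6), the crossings are the sign changes of $F$. At each of them $E=-d/\Omega$ has the same nonzero sign. Choose $P=\pm E$ so that $P>0$ at all crossings.

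Write $\simeq$ for equality up to $F$ times a function that is analytic near a crossing. Equations (3)–(6) give

$$Y'=-\rho_mE-3(1+w_{DE})\rho_{DE}\simeq-\rho_mE,\qquad Y=\Bigl[\frac{b(F-E)}{d}\Bigr]^{1/\epsilon}\simeq\Bigl|\frac bd\Bigr|^{1/\epsilon}P^{1/\epsilon}.$$

Therefore

$$F'=E'+\epsilon(F-E)\frac{Y'}{Y}\simeq E'+\frac{\epsilon\rho_mE^2}{Y}\simeq A\,e^{-kx}P^{-\theta}\,(1-W),$$

where

$$W=c\,e^{kx}P^{\theta}P',\qquad \theta=\frac1\epsilon-2,\qquad A=\epsilon\rho_{m0}\Bigl|\frac db\Bigr|^{1/\epsilon},\qquad c=\mp\frac1A . \tag{7}$$

By the Lemma, the explicit function $1-W$ alternates in sign at $K$ points of the set $U=\{P>0\}$.

*Step 2: one exponential.* If $P'\equiv0$, then $W=0$ and $K\le1$. If $P'$ is a single exponential, then $U$ is an interval and $P'/P$ is monotone on it. Hence $W'/W=\text{const}+\theta P'/P$ changes sign at most once. So $1-W$ changes sign at most twice, and $K\le3$. This proves (a).

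*Step 3: two exponentials.* Now let $P'$ contain two distinct exponents, $\sigma_1=k+n$ and $\sigma_2=k+m$. Then $P'$ has at most one zero. The set $I=\{P>0,\ cP'>0\}$, on which $W>0$, is therefore an interval, possibly empty. We claim that $W'$ changes sign at most three times on $I$.

On $I$ the function $\varrho=P''/P'$ satisfies

$$\varrho'=-(\varrho-\sigma_1)(\varrho-\sigma_2)\neq0,\qquad \frac{W'}{W}=k+\varrho+\theta\frac{P'}{P}.$$

If $\theta=0$, then $W'$ changes sign at most once. If $\theta\ne0$, all zeros of $W'$ lie in

$$I_0=\{x\in I:\ \theta P'(k+\varrho)<0\},$$

which is an interval because $\varrho$ is monotone. On $I_0$ the variable $\tau=1/(k+\varrho)$ is strictly monotone, and

$$\frac{W'}{W}=\frac{\Psi}{\tau P},\qquad \Psi=P+\theta\tau P'. \tag{8}$$

We have $\varrho\tau=1-k\tau$ and $\tau'=\tau^2(\varrho-\sigma_1)(\varrho-\sigma_2)$. It follows that $\Psi'=P'\,\Pi(\tau)$, where

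$$\Pi(\tau)=1+\theta(1-k\tau)+\theta\,[1-(2k+n)\tau]\,[1-(2k+m)\tau]. \tag{9}$$

The polynomial $\Pi$ has degree at most two. So $\Psi'$ changes sign at most twice on $I_0$, and $\Psi$ at most three times. This proves the claim. Consequently $1-W$ changes sign at most four times on $I$.

*Step 4: counting.* Since $P$ has at most one critical point, $U$ is an interval or a union of two half-lines.

If $U$ is an interval, the $K$ alternating points give $K-1$ sign changes of $1-W$. All of them lie in $I$, so $K\le5$.

Otherwise $I$ is one of the half-lines, and $W<0$ on the other. That other half-line contains at most one of the $K$ points, so $K\le6$.

Suppose that $K=6$. Let $x_*$ be the finite endpoint of $I$, where $P=0$. Let $\partial=\operatorname{sgn}(P')\,d/dx$ be the derivative in the direction away from $x_*$. In this direction, $W-1$ has the signs $+,-,+,-,+$ at the five points in $I$. Hence $\partial W$ takes the signs $-,+,-,+$.

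This uses all three sign changes allowed by Step 3. So $\theta\neq0$, and $\partial W\le0$ between $x_*$ and the first point, which gives $W>1$ near $x_*$. By (7), $\theta>0$ would give $W\to0$ at $x_*$. Therefore $\theta<0$.

For $\theta<0$ we have $\tau P'>0$ on $I_0$, so by (8) $\Psi$ has the sign of $\partial W$. Thus $\partial\Psi=|P'|\,\Pi(\tau)$ takes the signs $+,-,+$ in succession. If $(2k+n)(2k+m)\ge0$, then $\Pi$ is concave by (9), and this is impossible. This proves (b). ∎

The proof is unchanged if a constant is added to $S$. For $\delta\ge-1/3$, the bound 5 therefore also holds for interacting THDE in general relativity with baryons, radiation and a cosmological constant.

For the signs of the geometric couplings used in [9], the count can be determined exactly.

**Proposition 2.** *Consider the matter solution with $n>0$ and $\mu\alpha>0$. Assume either $m=0$, or $m>0$ and $\nu\beta\ge0$. A phantom crossing occurs if and only if*

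$$\delta\,(\xi-2)>0,$$

*and it is then unique. It leads from quintessence to phantom if $\xi>2$, and from phantom to quintessence if $1<\xi<2$.*

*Proof.* Here $E$ increases from $3$ to $\infty$, and $S$ decreases to $-\infty$. So $Y$ decreases, and $\Omega E$ increases strictly from $0$.

If $\xi>2$, the solution exists for all $a$, and the bracket in (6) decreases from $3\delta$ to $-\infty$. If $1<\xi<2$, the solution ends at a finite $a$, where $\ell\Omega\to1$. The bracket then increases from $3\delta$ to a final value $3\delta+E>k>0$. If $\xi=2$, the bracket is constant. ∎

The parameters of Table I of [9], which include $\delta=0.03$ and $\xi=2.1$, satisfy this criterion. The Hubble rate used there was derived for $\xi=1/2$. When (2) is solved with $\xi=2.1$ itself, the transition from quintessence to phantom does occur.

### B. The deceleration parameter

**Theorem 3.** *On any regular solution, $q=-1-\dot H/H^2$ crosses any given value $q_0$ at most three times. For $q_0=0$ the bound is attained by a matter solution.*

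*Proof.* Put $h=2(1+q_0)$ and $F=Y'+hY=2(q_0-q)Y$. Then $\rho_{DE}'+\ell h\rho_{DE}=\ell\Omega F$. Applying $(d/dx+h)(d/dx+\ell h)$ to (4) gives

$$(\Delta F)'+\ell h(1-\Omega)F=(h-k)(\ell h-k)\rho_m+(h+n)(\ell h+n)g_1a^n+(h+m)(\ell h+m)g_2a^m .$$

The right side changes sign at most twice. The Lemma, applied to $\Delta F$, gives the bound.

For sharpness take $\xi=2$, $b=1$, $\delta=0$ and $S=10^{-3}a^{-3}+2a^{-3/2}-3a^{-1}$. With $\zeta=\sqrt a$,

$$3\kappa\dot a^2=10^{-3}\zeta^{-2}+\zeta(\zeta-1)^2(\zeta+2)>0 .$$

At $\zeta=0.1,\ 0.5,\ 1$ this equals $0.2701,\ 0.3165,\ 0.001$, and it diverges as $\zeta\to0$ and as $\zeta\to\infty$. Hence $\ddot a$ changes sign three times. By continuity the same holds for nearby $\xi$ and $\delta$. ∎

## V. The statefinder diagnostic

Let $X=a^{-3}$, and let a subscript $X$ denote a derivative. The statefinder pair [10] is

$$r=1+\frac{Y''+3Y'}{2Y}=1+\frac{9X^2Y_{XX}}{2Y},\qquad s=\frac{r-1}{3(q-1/2)} .$$

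We call a sign change of $r-1$ a **passage**. If $q\neq1/2$ there, the trajectory runs through the ΛCDM point $(r,s)=(1,0)$. Passages are the inflection points of $Y(X)$. Differentiating (4) twice gives

$$\Delta\,Y_{XX}=S_{XX}-\ell\epsilon b\,Y^{-\xi}Y_X^2 . \tag{10}$$

**Theorem 4.** *Consider a regular solution with $\xi>0$ and $\ell\epsilon b\Delta>0$.*

*(a) It has at most ten passages, and at most four in the reduced model.*

*(b) A matter solution of the reduced model with $1<\xi<2$ has at most three passages. This bound is attained, with $q\ne1/2$ at all three.*

The hypothesis holds for every matter solution with $1<\xi<2$. It also holds on the branch $H>2\kappa$ of the case $\xi=1/2$, $B=1$.

*Proof. Step 1: comparison with an explicit function.* Put $J=\operatorname{sgn}(\Delta)S_{XX}$. Equation (10) reads

$$|\Delta|\,Y_{XX}=J-|\ell\epsilon b|\,Y^{-\xi}Y_X^2 . \tag{11}$$

So $J\ge0$ at every passage, and equality requires $S_X=S_{XX}=0$. Where $J>0$, define

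$$\phi=J^{-1/\xi},\qquad M=Y\phi_X-Y_X\phi .$$

Differentiating (11) at a zero of $Y_{XX}$ gives

$$|\Delta|\,Y_{XXX}=J_X+\xi J\,\frac{Y_X}{Y}=-\frac{\xi J}{\phi Y}\,M .$$

Let $X_1<X_2$ be consecutive passages in one component of $\{J>0\}$, with $Y_{XX}\ge0$ between them. Then $Y_{XXX}(X_1)\ge0\ge Y_{XXX}(X_2)$, so $M(X_1)\le0\le M(X_2)$. Hence

$$\int_{X_1}^{X_2}Y\phi_{XX}\,dX=M(X_2)-M(X_1)+\int_{X_1}^{X_2}\phi\,Y_{XX}\,dX>0 .$$

If $Y_{XX}\le0$ between them, all the inequalities reverse. In both cases, *$\phi_{XX}$ takes the sign of $r-1$ somewhere between the two passages*.

With $y=2+XJ_X/J$, direct differentiation gives

$$\xi^2X^2\,\frac{\phi_{XX}}{\phi}=(y-2)(y-\ell)-\xi Xy_X . \tag{12}$$

*Step 2: the general model.* The function $X^2J$ is a sum of at most three powers of $X$, so $\{J>0\}$ has at most two components. Multiplied by $(X^2J)^2$, expression (12) is a sum of at most six powers, so it changes sign at most five times. By Step 1, each component contains at most two more passages than sign changes of (12). At most one further passage lies at a double zero of $S_X$. The total is at most $5+4+1=10$.

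*Step 3: the reduced model.* Now $X^2J=c_0X^{j_0}+c_1X^{j_1}$, with $j_0=1+\delta$ and $j_1=-n/3$. The binomial $S_X$ has no double zero unless it vanishes identically, in which case $r\equiv1$. So all passages lie in the single interval $\{J>0\}$.

On this interval $Xy_X=-(y-j_0)(y-j_1)$, so $y$ is monotone. Expression (12) equals

$$\mathcal Q(y)=(y-2)(y-\ell)+\xi(y-j_0)(y-j_1).$$

This quadratic is convex, so it cannot take the signs $-,+,-$ in succession. By Step 1 there are at most four passages, which proves (a). Moreover, four passages require the signs $-,+,-,+,-$ for $r-1$, and $+,-,+$ for $\mathcal Q$.

*Step 4: matter solutions.* If $\delta>0$, Eq. (10) gives $r\to1+\frac92\delta(1+\delta)>1$ as $a\to0$. This excludes the required signs of $r-1$.

If $\delta\le0$, then $c_0=\delta(1+\delta)\rho_{m0}\le0$ and $j_1<j_0\le1$. Hence

$$y=j_1+\frac{(j_0-j_1)c_0X^{j_0}}{X^2J}\le j_1,\qquad \frac{d\mathcal Q}{dy}=(2y-2-\ell)+\xi(2y-j_0-j_1)<0 .$$

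This excludes the required signs of $\mathcal Q$. In both cases there are at most three passages.

*Step 5: sharpness.* First let $S=\rho_m$. Then $\Omega$ increases from $0$ to $1$, and (10) shows that $r-1$ has the sign of

$$\delta(1-\ell\Omega)^2-(1+\delta)\,\ell\epsilon\,\Omega(1-\Omega). \tag{13}$$

For $\xi=3/2$ and $\delta=1/10$ this is $(4-15\Omega+12\Omega^2)/40$. Its signs at $\Omega=1/3,\ 1/2,\ 9/10$ are $+,-,+$.

Now add $\eta a^{-1}$ to $S$, with $\eta>0$ small. The three signs persist, and the solution exists for all $a$ because $S>0$. For small $X$ the term $-\frac29\eta X^{-5/3}$ makes $S_{XX}$ negative, so $r<1$ by (10). This gives a third passage. All three passages have $\Omega>1/6$, and there

$$2(1+q)\le\frac{3.3\,(1-\Omega)}{1-\Omega/2}<3 .$$

So $q<1/2$ at each of them. ∎

Equation (13) also settles the case without geometric terms. We have $(1-\ell\Omega)^2=[(1-\Omega)+\epsilon\Omega]^2\ge4\epsilon\Omega(1-\Omega)$, with equality at $\Omega=1/\xi$. So for $1<\xi<2$ the matter solution has exactly two passages if $0<\delta<(2-\xi)/(2+\xi)$, and none otherwise.

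## VI. The $f(R,T)=R+\gamma R^2+\lambda T$ model

We write $\lambda$ for the torsion coupling, and now put $\kappa=1+\lambda$. Equation (1) gives

$$3\tilde\kappa H^2+18\gamma\,(2H\ddot H+6H^2\dot H-\dot H^2)=BH^{2\ell}+\tilde S ,$$

$$\tilde\kappa=\kappa+2\gamma(1+n)u,\qquad \tilde S=\rho_m-\tfrac12(u+\gamma u^2+\lambda v).$$

We substitute $\psi=H^{3/2}$, a variant of a standard device in quadratic gravity [17]. The result is

$$\psi''+3\psi'=G(x,\psi),\qquad 24\gamma\,G=\tilde S\psi^{-5/3}+B\psi^{(4\ell-5)/3}-3\tilde\kappa\,\psi^{-1/3}. \tag{14}$$

The quantities of interest are

$$3(1+w_{DE})=\frac{3\delta\rho_m}{\rho_{DE}}-\frac{4\ell}{3}\frac{\psi'}{\psi},\qquad r-1=\frac23\,\frac{\psi''+3\psi'}{\psi}+\frac29\Bigl(\frac{\psi'}{\psi}\Bigr)^2 . \tag{15}$$

Let $H_*=(B/3\kappa)^{1/(2\epsilon)}$ and $\psi_*=H_*^{3/2}$. We call a solution *asymptotically de Sitter* if $\psi\to\psi_*$ and $\psi'\to0$ as $x\to\infty$.

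Motohashi, Starobinsky and Yokoyama [18] showed that scalaron oscillations cause infinitely many crossings in $f(R)$ gravity. The next theorem extends their mechanism to the present coupled system.

**Theorem 5.** *Let $\gamma,\kappa,B>0$, $\xi>1$, $\xi\ne2$, $\delta>-1/2$ and $n,m<-3/2$.*

*(a) The asymptotically de Sitter solutions form a nonempty open set. If $\alpha\le0$ and $\lambda\beta\le0$, this set contains every solution that has $H>0$ at an instant when $1+2\gamma u\ge0$.*

*(b) Suppose that*

$$27\gamma H_*^2<2\kappa(\xi-1). \tag{16}$$

*Then every asymptotically de Sitter solution, with at most one exception, has infinitely many phantom crossings and infinitely many passages.*

*(c) If (16) fails, every asymptotically de Sitter solution has only finitely many of either after any given instant.*

*Proof.* (a) Put $\chi=\psi-\psi_*$. The variables $(\chi,\chi',\rho_m,u,v)$ obey an analytic autonomous system. Its eigenvalues at the origin are

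$$-\frac32\pm\sqrt{\frac94-\omega_0^2},\quad -k,\quad n,\quad m,\qquad\text{where}\quad \omega_0^2=\frac{\kappa\epsilon}{6\gamma H_*^2}.$$

All have negative real part, which proves the first assertion.

Under the sign conditions we have $\tilde S>0$, $\tilde S'<0$, $\tilde\kappa\ge\kappa$ and $\tilde\kappa'\le0$ from the given instant onward. Define

$$24\gamma\,\mathcal U=\tfrac32\tilde S\psi^{-2/3}+\tfrac92\tilde\kappa\,\psi^{2/3}-B\int_1^\psi \zeta^{(4\ell-5)/3}d\zeta .$$

Then $(\frac12\psi'^2+\mathcal U)'\le-3\psi'^2$. Since $\ell<1$, the last two terms of $\mathcal U$ together are bounded below and tend to infinity with $\psi$, uniformly in $x$. So $\psi$, $\psi'$ and $\tilde S\psi^{-2/3}$ stay bounded. Hence the solution exists for all later $x$, and $\psi'$ is square integrable.

Suppose that $\psi(x_j)\to\psi_\infty\neq\psi_*$ along a sequence $x_j\to\infty$. For large $x$ and $\psi$ near $\psi_\infty$, the function $G$ has a fixed sign and is bounded away from zero. This also holds if $\psi_\infty=0$, because $\tilde S>0$ and the $B$ term dominates the $\tilde\kappa$ term.

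By the Cauchy–Schwarz inequality, $\psi$ stays near $\psi_\infty$ on $[x_j,x_j+L]$ for any fixed $L$ and large $j$. Then (14) makes the bounded function $\psi'+3\psi$ change by an arbitrarily large amount, a contradiction. So $\psi\to\psi_*$. It follows that $G\to0$, and (14) gives $\psi'\to0$.

(b) Condition (16) says that $\omega^2=\omega_0^2-9/4>0$. All eigenvalues then have real part at most $-3/2$, so $\chi,\chi'=O(e^{-x})$. Thus

$$\chi''+3\chi'+\omega_0^2\chi=O(e^{-\sigma x}),\qquad \sigma=\min(2,k,-n,-m)>\tfrac32 .$$

Variation of constants gives

$$\chi=e^{-3x/2}(A_1\cos\omega x+A_2\sin\omega x)+O(e^{-\sigma x}),$$

with the corresponding formulas for $\chi'$ and $\chi''$. If $(A_1,A_2)\ne(0,0)$, the oscillating term is the leading term of both expressions in (15). Both then change sign infinitely often.

Suppose that two solutions have $A_1=A_2=0$, and let $\zeta$ be their difference multiplied by $e^{3x/2}$. Then $\zeta''+\omega^2\zeta=O(e^{-x})\,\zeta$, and $\zeta,\zeta'\to0$. If $\zeta\not\equiv0$, the positive quantity $\zeta'^2+\omega^2\zeta^2$ has an integrable logarithmic derivative, so it cannot tend to zero. Hence the two solutions coincide.

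(c) All eigenvalues are now real and negative. By the Poincaré–Dulac theorem [19], an analytic system whose eigenvalues have a convex hull avoiding $0$ is locally analytically conjugate to a polynomial system containing only resonant terms. That system is triangular, and each component of a solution is a polynomial in $x$ times a decaying real exponential.

Any analytic function of the state therefore has a convergent expansion in such terms, with finitely many terms below each decay rate. It either vanishes identically or is asymptotic to its first nonzero term. So both expressions in (15) eventually keep one sign. By analyticity they change sign only finitely often on any compact interval. ∎

Since $\chi'$ oscillates in case (b), the conclusion also holds if the EoS parameter is defined through $\dot H=-\frac12\rho_{DE}(1+w)$, as in Section VII of [9].

## VII. Concluding remarks

We have replaced the case studies of [9] by theorems valid on whole parameter ranges. The absence of phantom crossing reported there is not a general property of either model. The linear model with a matter era allows five crossings and no more, and its reduced version allows three. For the geometric signs used in [9], the matter solution crosses exactly when $\delta(\xi-2)>0$. The $R^2$ term removes every finite bound once (16) holds.

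Our results concern the homogeneous background, and we have made no fit to data. The five-crossing example establishes optimality and is not proposed as a realistic universe. We do not claim that the auxiliary bounds 6, 4 and 10 are sharp, and Theorem 4 does not cover matter solutions with $\xi\ge2$. The sharp number of passages for general $m$ and $n$ remains open.

## Appendix: Proof of Theorem 1(c)

Take

$$\xi=\tfrac98,\qquad \rho_{m0}=1,\qquad (g_1,n)=(-1,-2),\qquad (g_2,m)=(\eta,98),\qquad \eta\ge0 .$$

Let $\delta<0$ be small, and set $b=|d|\,c_*^{1/8}$ with $c_*=0.03$ and $d=3\delta/\ell$. Where $E>0$, put $\hat Y=c_*E^8$. Then

$$F=E-\frac{|d|}{b}\,Y^{1/8}=c_*^{-1/8}\bigl(\hat Y^{1/8}-Y^{1/8}\bigr).$$

The value of $\Delta$ at $\hat Y$ is $1-3|\delta|/E$. Wherever $E>3|\delta|$, both $\hat Y$ and the matter solution $Y$ therefore lie in the range where $Y-bY^\ell$ increases. There $F$ has the sign of

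$$Z=\hat Y-b\hat Y^\ell-S=c_*E^7(E+d)-S .$$

As $\delta\to0$ at fixed $a$, we have $Z\to E_0^8\,(c_*-\Gamma)$, where

$$E_0=3-2a-98\eta a^{101},\qquad \Gamma(a)=\frac{1-a+\eta a^{101}}{a^3E_0^8}.$$

Suppose that $\Gamma-c_*$ alternates strictly in sign at points $a_0<\dots<a_K$, and that $E_0(a_K)>0$. For small $|\delta|$, the function $Z$ then has at least $K$ sign changes in $(a_0,a_K)$. Since $E$ is decreasing, $E>3|\delta|$ on $(0,a_K]$, so $S$ decreases there by (5). At the last of these zeros of $Z$ we have $S=\hat Y-b\hat Y^\ell>S_c$. The matter solution thus extends past all of them and has at least $K$ crossings. It remains to find the points.

*Three crossings.* Let $\eta=0$, which is a reduced model. Then $\Gamma\to\infty$ as $a\to0$, and

$$\Gamma(0.5)=\frac1{64}<c_*,\qquad \Gamma(0.9)=\frac{0.1}{0.729\cdot1.2^8}>0.031>c_*,\qquad \Gamma(1)=0<c_* .$$

Also $E_0(1)=1>0$. Hence $K=3$.

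*Five crossings.* First let $\eta=\eta_*=0.01\cdot1.01^{-101}$. The numerator of $\Gamma$ is strictly convex and has a double zero at $a=1.01$, where $E_0$ has a simple zero. So $\Gamma\to+\infty$ both as $a\to0$ and as $a\uparrow1.01$.

Since $(0.5/1.01)^{101}<2^{-101}$, we have $\Gamma(0.5)<0.016$. Also $\Gamma(0.9)>0.031$, because a positive $\eta$ raises the numerator and lowers $E_0$. Finally $(0.96/1.01)^{101}<e^{-5}<0.007$, which gives

$$\Gamma(0.96)<\frac{0.04007}{0.96^3\cdot1.073^8}<0.026 .$$

Hence $\Gamma-c_*$ has the signs $+,-,+,-,+$ at a small $a_0$, at $0.5$, $0.9$ and $0.96$, and at some $a_4\in(0.96,1.01)$.

These five signs persist when $\eta$ is lowered slightly below $\eta_*$. At $a_5=1.01$ we then have $E_0=98(\eta_*-\eta)a_5^{101}>0$, while the numerator of $\Gamma$ equals $(\eta-\eta_*)a_5^{101}<0$. This supplies the sixth sign, so $K=5$. ∎
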